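# Splay can undo its own steps: a short proof of the Levy–Tarjan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy and Tarjan proved that Splay is dynamically optimal if and only if deleting requests never increases its cost by more than a constant factor. We give a short proof from the definitions. It rests on one identity: splaying the keys of a four-node path from the far end restores the path. As a consequence, Splay can undo its own zig and zig-zag steps at constant cost.

## 1. The theorem

We use the model of Levy and Tarjan [7]. All trees are binary search trees. A *hull* is a connected set of nodes containing the root. To *rearrange* a hull is to replace it by any tree on the same keys, reattaching the hanging subtrees in symmetric order.

An *execution* of requests $X=(x_1,\dots,x_m)$ from a tree $T$ is a sequence of rearrangements $T=T_0\to T_1\to\dots\to T_m$ in which $T_i$ has root $x_i$. Its cost is the total size of the rearranged hulls. The least possible cost is $\mathrm{OPT}(X,T)$.

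*Splaying* $x$ [9] repeats the following step until $x$ is the root.

- If the parent of $x$ is the root, rotate at $x$ (zig).
- Otherwise, if $x$ and its parent are both left or both right children, rotate at the parent and then at $x$ (zig-zig).
- Otherwise, rotate at $x$ twice (zig-zag).

A splay costs the number of nodes on the path from the root to $x$. Let $\mathrm{cost}(X,T)$ be the total cost of splaying $X$ from $T$. Splaying is an execution, so $|X|\le \mathrm{OPT}(X,T)\le \mathrm{cost}(X,T)$.

For $b,c\ge1$, say that Splay is

- *$c$-competitive from $T$* if $\mathrm{cost}(X,T)\le c\,\mathrm{OPT}(X,T)$ for all $X$;
- *$b$-monotone from $T$* if $\mathrm{cost}(Y,T)\le b\,\mathrm{cost}(X,T)$ whenever $Y$ is a subsequence of $X$, not necessarily contiguous.

Splay is *dynamically optimal* if one $c$ works for all $T$, and *approximately monotone* if one $b$ works for all $T$.

**Theorem 1.** *Splay is dynamically optimal if and only if it is approximately monotone. More precisely, from any initial tree, $c$-competitive implies $c$-monotone, and $b$-monotone implies $18b$-competitive.*

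### Previous work

The equivalence is due to Levy and Tarjan [6; 7, Theorem 3.5]. The known proofs insert extra requests that make Splay follow an optimal execution, an idea Harmon [4] had used for the Greedy algorithm.

- Russo [8] showed that a monotonicity hypothesis gives cost $O(n+\mathrm{OPT})$ on $n$ keys. He uses a normal form for executions, the access lemma and a potential function.
- Chalermsook and Jiamjitrak [1] obtain a simulation by comparing Splay with Move-to-Root, using a potential that counts geometric inversions.
- Levy and Tarjan's proof is the simplest we know. They write a rearrangement of $k$ nodes as at most $4k$ *restricted rotations*, by a theorem of Cleary and Taback [3] and Lucas [5]. To make Splay perform these rotations, they exhibit a Hamiltonian cycle of splays through all fourteen four-node trees. The constant in [7], which they did not optimize, is 208.

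To our knowledge, dynamic optimality itself remains open. Chmel et al. [2] prove that Splay is $O(\log\log n\cdot\log^2\log\log n)$-competitive.

### What is new

We keep Levy and Tarjan's plan of simulating each rearrangement by way of a canonical tree, but need neither of their two tools. Instead of making Splay imitate prescribed rotations, we let it take its own steps and show that these can be reversed.

- The fourteen-tree Hamiltonian cycle is replaced by one identity of four splays (Lemma 2).
- The restricted-rotation theorem is replaced by a sweep through the keys in increasing order, whose steps are counted by the length of one path (Lemma 3).

Section 2 is the entire proof. It uses no outside result and no potential function. The smaller constant is a by-product.

Section 3 derives Levy and Tarjan's extensions of the theorem, with a simpler reduction for insertions and deletions. We do not treat their separate result on Wilber's lower bound.

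## 2. The proof

Write $x(L,R)$ for the tree with root $x$ and subtrees $L,R$, and "$\cdot$" for the empty tree. From now on, a *zig* or *zig-zag* means an entire splay that consists of that one step. These cost 2 and 3, respectively.

A splay depends only on its access path. Hence **splaying a key of a hull rearranges that hull exactly as if the hull were the whole tree.** We use this throughout.

**Lemma 2 (undo).** *In a tree with at least four keys, further splays can undo a zig at cost 2, and a zig-zag at cost at most 11.*

*Proof.* To undo a zig, splay the old root. For zig-zags, consider this cycle:

```
1                    4                3                2
 \                  /                / \              / \
  2     splay 4    1     splay 3    1   4  splay 2   1   3    splay 1
   \    ------>     \    ------>     \     ------>        \   ------>  P
    3                3                2                    4
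     \              /
      4            2

  P                 A                 B                C
```

The splays cost 4, 3, 3 and 2. The middle two are zig-zags, and each is undone at cost 9 by going round the rest of the cycle. They end at $B$ and $C$. Up to reflection, these are the only four-node trees whose root has two children.

Now let any zig-zag turn $S$ into $S'=y(x(\alpha,\beta),z(\gamma,\delta))$. Then $S$ is one of
$$z(x(\alpha,y(\beta,\gamma)),\delta)\qquad\text{and}\qquad x(\alpha,z(y(\beta,\gamma),\delta)),$$
and these two trees differ by a zig. One of $\alpha,\beta,\gamma,\delta$ is nonempty. Its root, together with $x,y,z$, forms a hull of $S'$ shaped like $B$ or $C$, up to reflection. So splays of total cost 9 lead from $S'$ to a tree that a zig-zag turns into $S'$. That tree is one of the two above, and at most one more zig restores $S$. ∎

A *left path* is a tree, possibly empty, in which no node has a right child.

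**Lemma 3 (sweep).** *Any tree with $k\ge1$ keys can be turned into a left path by $k-1$ zigs and at most $k-1$ other splays, each a zig or a zig-zag.*

*Proof.* Splay the root's left child until the root is the minimum. Then perform $k-1$ rounds. Each starts with a root $r$ whose left subtree is a left path.

- **(a)** Splay the right child of $r$. This zig makes $r$ the left child of the root.
- **(b)** While $r$ has a right child, splay that child. This zig-zag keeps $r$ as the left child of the root, preserves its left subtree and shrinks its right subtree.

After the round, the root is the successor of $r$, and its left subtree is again a left path. So after $k-1$ rounds the whole tree is a left path.

Now watch the path from the root to the maximum. Each of the $k-1$ splays (a) shortens it by one, and every other splay lengthens it by one. It ends as a single node, so there are at most $k-1$ other splays. ∎

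**Proposition 4.** *Let $T$ have at least four keys, and let $T'$ arise from $T$ by rearranging a hull of size $k$. Then some sequence of splays, ending with the root of $T'$, turns $T$ into $T'$ at cost at most $18k$.*

*Proof.* Sweeping the hull in $T$ and sweeping it in $T'$ produce the same tree. Perform the first sweep, at cost at most $(2+3)(k-1)$. Undo the second, last splay first, by applying Lemma 2 to the whole tree. This costs at most $(2+11)(k-1)$. Finally splay the root, at cost 1. ∎

*Proof of Theorem 1.* Suppose Splay is $b$-monotone from $T$. If $T$ has at most three keys, then $\mathrm{cost}(X,T)\le 3|X|\le3\,\mathrm{OPT}(X,T)$. Otherwise, apply Proposition 4 to each step of an optimal execution of $X$, and let $Z$ be the concatenation of the resulting sequences. The $i$th of them ends with $x_i$, so $X$ is a subsequence of $Z$. Hence
$$\mathrm{cost}(X,T)\le b\,\mathrm{cost}(Z,T)\le 18b\,\mathrm{OPT}(X,T).$$

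For the converse, observe:

> **(∗)** Two consecutive rearrangements, of hulls $H$ and $H'$, amount to one rearrangement of $H\cup H'$.

Indeed, $H$ and $H'$ are both hulls of the middle tree. So their union is a hull, and neither step changes the subtrees hanging from it.

Thus deleting a request never increases OPT: merge its step with the next one, or drop the step if it is the last. If Splay is $c$-competitive from $T$ and $Y$ is a subsequence of $X$, then
$$\mathrm{cost}(Y,T)\le c\,\mathrm{OPT}(Y,T)\le c\,\mathrm{OPT}(X,T)\le c\,\mathrm{cost}(X,T).\qquad∎$$

## 3. The extensions

### Additive overhead

The next proof uses the repetition argument of [7], which credits Mehlhorn for simplifying it.

**Corollary 5** ([7, Theorem 4.3]). *Let $b\ge 1$ and let $g$ be any function. Suppose $\mathrm{cost}(Y,T)\le b\,\mathrm{cost}(X,T)+g(T)$ for all $X$, $T$ and subsequences $Y$ of $X$. Then Splay is $54b$-competitive from every tree.*

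*Proof.* We may assume that $X$ is nonempty and $T$ has at least four keys. Take an optimal execution of $X$, with final tree $T_m$, and let $Z$ be as above. Let $H$ be the union of the execution's hulls, so $|H|\le\mathrm{OPT}(X,T)$.

By (∗), $T_m$ arises from $T$ by rearranging $H$. So does the tree $V$ obtained by splaying $X$, because $H$ contains every request. Proposition 4 gives sequences $U$ from $T_m$ to $V$ and $W$ from $V$ to $T$, each of cost at most $18|H|$.

Both $XW$ and $ZUW$ take $T$ back to $T$, and the first is a subsequence of the second. Repeating each $j$ times gives
$$j\,\mathrm{cost}(X,T)\le \mathrm{cost}((XW)^j,T)\le 54bj\,\mathrm{OPT}(X,T)+g(T).$$
Divide by $j$ and let $j\to\infty$. ∎

### Insertions and deletions

An execution inserts a key by attaching it as a leaf and serving a request for it. It deletes $x$ by rearranging a hull so that $x$ becomes a leaf, and then removing $x$. This hull must contain $x$ and its predecessor $p$ and successor $s$, when they exist. (The model of [7] also restricts the resulting shape, which can only increase the optimum.)

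Splay inserts by attaching the leaf and splaying it. It deletes by first splaying $p,x,s$ in this order, skipping absent keys. These keys then form a left path at the top of the tree, because the root is the only smaller key on the path to its successor. A rotation at $p$, if present, leaves $x$ as a leaf to be removed. The cost of the deletion is at most the total cost of these splays.

**Corollary 6** ([7, Theorem 5.2]). *Under the hypothesis of Corollary 5, Splay is dynamically optimal with insertions and deletions.*

*Proof.* Consider $m$ operations starting from $T$. Form $T^+$ by putting a complete binary tree of *dummy* nodes, with $m+2$ levels, in place of each empty subtree of $T$. Relabel all nodes in symmetric order.

Any execution can be carried out at the top of $T^+$. An insertion takes the root of the appropriate dummy tree as its new leaf, splitting that tree in two. A deletion declares its leaf a dummy, joining two consecutive dummy trees. Rearrangements leave the dummy trees alone. So at each time the list of dummy trees, and the node representing each key, are the same in all executions. Every dummy tree always has at least two complete levels.

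Let $X$ list the nodes that Splay splays, with each rotation at a predecessor $p$ replaced by $O(1)$ splays as follows. Extend the hull formed by $x$ and its neighbours to four nodes, using one or two nodes from the top of the dummy tree between $p$ and $x$. Then apply Proposition 4 to this four-node tree. Splay's cost on the original operations is at most $\mathrm{cost}(X,T^+)$.

Let $H_i$ be the hull that an optimal execution uses for operation $i$, enlarged by those dummy nodes, if any. It is still a hull, since their dummy tree hangs from $p$ or $x$. It contains the $O(1)$ requests of $X$ that belong to operation $i$. Serve each of them by rearranging $H_i$, and then rearrange $H_i$ once more to reach the optimal execution's next tree. By (∗), this extra step merges with the following one, and the last such step is dropped.

Hence $\mathrm{OPT}(X,T^+)=O(\sum_i|H_i|)$, which is at most a constant times the original optimum. Apply Corollary 5 to $(X,T^+)$. ∎

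### Related algorithms

**Natural algorithms** ([7, Theorem 6.1]). Suppose an algorithm brings the requested key to the root by rearranging the access path, in a way that depends only on the path's shape. Suppose also that, for some $N\ge3$, requests can turn any $N$-key tree into any other on the same keys.

In a tree with at least $N$ keys, the algorithm can then perform or undo a zig or zig-zag at constant cost, by working inside an $N$-node hull. So Lemma 3 gives Proposition 4 with $N$ in place of four. The proofs of Theorem 1 and both corollaries now apply with other constants, using $N$-node hulls and $m+N$ dummy levels in Corollary 6.

**Top-down Splay** ([7, Theorem 6.3]). This variant [9] agrees with Splay on zigs and zig-zags. The requests $4,3,2,1$ now give the cycle
$$P\to 4(2(1,3),\cdot)\to 3(2(1,\cdot),4)\to C\to P,$$
whose second step is a zig-zag. As in Lemma 2, this cycle and its reflection undo every zig-zag in which $\alpha$ or $\delta$ is nonempty.

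Call a tree *good* if the paths from its root to its minimum and maximum together contain at least three keys. Every zig-zag from a good tree has $\alpha$ or $\delta$ nonempty, and zigs and zig-zags preserve goodness. So Proposition 4 holds whenever $T'$ is good.

A tree with at least four keys that is not good becomes good after one rotation at the root's only grandchild, and it keeps its root. Make this change in every such tree $T_i$, $i\ge1$, of an optimal execution. By (∗), each hull grows by at most six nodes. Theorem 1 for top-down Splay follows, with another constant.
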